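\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\title{Approximate subgroups and the Kunze--Stein phenomenon in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Kunze--Stein inequality, with a logarithmic endpoint estimate, for every locally compact $\CAT$ group that has rapid decay and whose double cosets grow exponentially, with no transitivity assumption. For this we determine the approximate subgroups of such groups, with polynomial bounds. The rapid decay hypothesis is automatic for unimodular groups acting geometrically on cube complexes, and we decide exactly which chamber-transitive universal groups of thick right-angled buildings are Kunze--Stein groups.
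\end{abstract}

\tableofcontents

\section*{Introduction}

A unimodular locally compact group $G$ is a \textit{Kunze--Stein group} if for each $1\leq p<2$ there is a constant $C_p$ with
$$
\|f*\xi\|_2\leq C_p\|f\|_p\|\xi\|_2\quad\text{for all $f\in L^p(G)$ and $\xi\in L^2(G)$}.
$$
For a noncompact amenable group this inequality holds only when $p=1$. In a Kunze--Stein group, by contrast, every matrix coefficient of every tempered representation lies in $L^{q}(G)$ for all $q>2$, and this makes the inequality a basic tool in harmonic analysis and ergodic theory. It is hard to establish because the function $f$ is assumed neither to have any symmetry nor to be concentrated near the identity.

Kunze and Stein~\cite{KS} discovered the inequality for $\mathsf{SL}_2(\mathbb{R})$. After work of many authors, including Herz~\cite{Her}, Cowling~\cite{Cow} proved it for all connected semisimple Lie groups with finite centre. Veca~\cite{Vec} treated simply connected simple groups over nonarchimedean local fields, and Nebbia~\cite{Neb} treated closed automorphism groups of trees that are transitive on the boundary. We understand that groups acting on affine buildings have also been considered by Anker, R\'emy and Trojan. Refinements in rank one appear in~\cite{CMS,Ion}. The earlier proofs that we know use a compact subgroup acting transitively on a boundary, together with the resulting theory of spherical functions. Most nondiscrete groups acting on $\CAT$ spaces have no such structure, and it is natural to ask which of them are Kunze--Stein groups.

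In this paper we show that the phenomenon has a geometric explanation in which neither boundaries nor spherical functions appear. Suppose that $G$ acts properly and cocompactly on a proper $\CAT$ space, and let $|g|$ be the distance that $g$ moves a base point. Let $\mu$ be a Haar measure and $B$ a compact neighbourhood of the identity. We call $G$ \textit{thick} if $\mu(BgB)\geq ce^{c|g|}$ for some $c>0$ and all $g\in G$. Write $\|f\|_*$ for the norm of convolution by $f$ on $L^2(G)$. Recall that $G$ has \textit{rapid decay with exponent $\kappa$} if $\|f\|_*\leq C(1+r)^{\kappa}\|f\|_2$ for all $f$ supported in $\{|g|\leq r\}$. Our main results are the following.
\begin{compactitem}
\item If $G$ is thick and has rapid decay with exponent $\kappa$, then $G$ is a Kunze--Stein group. Moreover, every set $E$ of finite measure satisfies
$$
\|\one_E\|_*\leq C\mu(E)^{1/2}\big(\log(3+\mu(E))\big)^{2\kappa}
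$$
(see Theorem~\ref{thm:main}).
\item If $G$ is thick, then every $K$-approximate subgroup of measure at least $1/K$ is covered by $K^C$ translates of one conjugate of $B$. Rapid decay is not needed here (see Theorem~\ref{thm:approx}).
\end{compactitem}
\smallskip

The hypotheses can be checked in many cases, and we obtain these unconditional statements.
\begin{compactitem}
\item Every thick unimodular group acting properly and cocompactly on a locally finite $\CAT$ cube complex is a Kunze--Stein group (see Corollary~\ref{cor:cube}).
\item The universal group of a thick right-angled building with finite transitive local groups $F_s$ is a Kunze--Stein group if and only if those generators $s$ for which a point stabiliser of $F_s$ fixes a second point commute pairwise (see Theorem~\ref{thm:universal}).
\item The main theorem contains Cowling's theorem. Combined with the boundedness of Lusztig's $\mathbf{a}$-function~\cite{CH,HX}, it also applies to Weyl-transitive groups on locally finite thick buildings of any type (see Section~\ref{sec:buildings}).
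\end{compactitem}
\smallskip

We do not obtain a characterisation of all Kunze--Stein $\CAT$ groups: we prove that thickness is necessary only for the universal groups. Section~\ref{sec:remarks} discusses the two hypotheses.

The strategy is best seen by starting with a set $E$ that is a union of sets $BgB$. Thickness then confines $E$ to a ball of radius $O(\log(3+\mu(E)))$, and rapid decay gives a logarithmic estimate at once. A general set can be spread over a ball whose radius $R$ is arbitrarily large compared with its measure. A distant conjugate of $B$ is an example. Our task is to remove the dependence on~$R$.

We show that translates of such conjugates are the only obstruction. Rapid decay turns a lower bound for $\|\one_E\|_*$ into a lower bound for the multiplicative energy of $E$. The Balog--Szemer\'edi--Gowers theorem then produces an approximate subgroup, and nonpositive curvature provides this approximate subgroup with a centre. Up to a negligible part, $E$ therefore splits into pieces, each contained in a two-sided translate of $B$. These steps lose large powers of $R$, but the losses affect only the \textit{number} of pieces. Pieces with distant centres are almost orthogonal, and after grouping them we can halve $R$ at a cost that is summable over all dyadic scales.

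The paper is organised in five sections. Section~\ref{sec:prelim} fixes notation and records the results that we quote for the main theorem. Section~\ref{sec:thick} derives two estimates from thickness. Section~\ref{sec:approx} describes approximate subgroups and deduces an inverse theorem for convolution norms. The main theorem is proved in Section~\ref{sec:KS}, and Section~\ref{sec:examples} applies it to cube complexes and buildings.

\section{Background and preliminary results}\label{sec:prelim}

This section collects what we need about $\CAT$ spaces, convolution operators and approximate subgroups.

\subsection{Geometric actions on $\CAT$ spaces}

Throughout, $G$ is a second countable unimodular locally compact group acting \textit{geometrically} on a proper $\CAT$ space $(X,d)$. This means that the action is continuous, isometric, proper and cocompact. Fix $o\in X$, and rescale the metric so that every point of $X$ is within distance $1$ of the orbit $Go$. Put
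$$
|g|=d(o,go),\qquad B_r=\{g\in G\mid |g|\leq r\},\qquad B=B_1.
$$
For $r>0$ the set $B_r$ is a compact symmetric neighbourhood of the identity, and $B_rB_{r'}\subseteq B_{r+r'}$. We normalise the Haar measure by $\mu(B)=1$. The letters $C$ and $c$ denote positive constants that depend only on the action and on $o$, and they may change from line to line. Constants with numerical subscripts are fixed once chosen.

\begin{lemma}\label{lem:cover}
For $\rho\geq 1$ the set $B_{\rho}$ is covered by at most $e^{C\rho}$ left translates of $B_{1/2}$, and by at most $e^{C\rho}$ right translates of $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $r\geq 1$ and $g\in B_{r+1}$. Choose $h$ such that $ho$ is within distance $1$ of the point of the geodesic $[o,go]$ at distance $\max(|g|-2,0)$ from $o$. Then $h\in B_r$ and $h^{-1}g\in B_3$, so $B_{r+1}\subseteq B_rB_3$. Take a finite set $F$ with $B_{7/2}\subseteq FB_{1/2}$. Induction gives $B_n\subseteq F^nB_{1/2}$ for all integers $n\geq 1$. Taking inverses gives the second statement.
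\end{proof}

A compactly supported probability measure $\sigma$ on $X$ has a \textit{barycentre} $m_{\sigma}$, the unique minimiser of $p\mapsto\int d(p,x)^2\,d\sigma(x)$. The minimum value is the \textit{variance} $V(\sigma)$. By \cite[Propositions~4.3 and~4.4]{Stu},
\begin{align}\label{eq:variance}
\int d(p,x)^2\,d\sigma(x)\geq V(\sigma)+d(p,m_{\sigma})^2\quad\text{for all $p\in X$}.
\end{align}

\subsection{Convolution and rapid decay}

For $f\in L^1(G)$ let $\lambda(f)$ be the operator $\xi\mapsto f*\xi$ on $L^2(G)$, and let $\|f\|_*$ be its norm. We have $\|f\|_*\leq \|f\|_1$, and $\|f\|_*\leq\|f'\|_*$ whenever $|f|\leq f'$. The norm is unchanged when $f$ is translated on either side. If $f\geq 0$, then $\|f\|_*$ is the supremum of
\begin{align}\label{eq:trilinear}
\langle f*\xi,\eta\rangle=\iint f(g)\xi(h)\eta(gh)\,dg\,dh
\end{align}
over nonnegative unit vectors $\xi,\eta\in L^2(G)$. The adjoint of $\lambda(\one_E)$ is $\lambda(\one_{E^{-1}})$. The following notion goes back to Haagerup~\cite{Haa} and Jolissaint~\cite{Jol}.

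\begin{defn}
The group $G$ has \textit{rapid decay with exponent $\kappa\geq 0$} if
$$
\|f\|_*\leq C(1+r)^{\kappa}\|f\|_2
$$
for all $r\geq 0$ and all $f\in L^2(G)$ supported in $B_r$.
\end{defn}

When rapid decay is assumed, constants may also depend on the chosen exponent. We will verify rapid decay using the following consequence of the Cauchy--Schwarz inequality, valid for nonnegative kernels on any $\sigma$-finite measure space:
\begin{align}\label{eq:HS}
\iiint F_1(a,b)F_2(b,c)F_3(a,c)\,da\,db\,dc\leq \|F_1\|_2\|F_2\|_2\|F_3\|_2.
\end{align}

\subsection{Approximate subgroups}

A \textit{$K$-approximate subgroup} is a nonempty, open, relatively compact set $H=H^{-1}$ such that $H^2$ is covered by at most $K$ left translates of $H$. It satisfies $\mu(H^{n+1})\leq K^n\mu(H)$ for all $n\geq 0$. We use Tao's noncommutative form of the Balog--Szemer\'edi--Gowers theorem, applied to the pair $A,A^{-1}$.

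\begin{thm}[{\cite[Theorem~5.4]{Tao}}]\label{thm:BSG}
There is an absolute constant $C_0$ with the following property. Let $K\geq 2$, and let $A\subseteq G$ be nonempty, open and relatively compact with
$$
\|\one_A*\one_{A^{-1}}\|_2^2\geq \mu(A)^3/K.
$$
Then there are a $K^{C_0}$-approximate subgroup $H$ and $x\in G$ such that $\mu(A\cap xH)\geq K^{-C_0}\mu(A)$.
\end{thm}

\section{Thick groups}\label{sec:thick}

We now introduce thickness and prove the two estimates through which it enters the argument.

\begin{defn}
The group $G$ is \textit{thick} if there is $c>0$ such that $\mu(BgB)\geq ce^{c|g|}$ for all $g\in G$.
\end{defn}

Any compact neighbourhood of the identity may replace $B$ here, since each is covered by finitely many left translates, and by finitely many right translates, of any other. In particular, if $I$ is a compact open subgroup, then $G$ is thick exactly when the index $[I:I\cap gIg^{-1}]$ is bounded below by an exponentially growing function of $|g|$.

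The first estimate says that a set which is small from both sides is concentrated near the identity.

\begin{lemma}\label{lem:twosided}
Let $G$ be thick. For all $a,b\in G$, $\rho\geq 1$ and $t\geq 0$ we have
$$
\mu\big((aB_{\rho}\cap B_{\rho}b)\setminus B_t\big)\leq e^{C\rho-ct}.
$$
\end{lemma}

\begin{proof}
Fix $g\in G$. The function $z\mapsto \mu\{x\in B_2\mid g^{-1}x^{-1}z\in B_2\}$ has integral $\mu(B_2)^2$. If $z=ygy'$ with $y,y'\in B$, then the set being measured contains $y(B\cap gBg^{-1})$. Hence $\mu(BgB)\,\mu(B\cap gBg^{-1})\leq\mu(B_2)^2$, and thickness gives
\begin{align}\label{eq:intersection}
\mu(gB\cap Bg)\leq Ce^{-c|g|}.
\end{align}
By Lemma~\ref{lem:cover}, the set $aB_{\rho}\cap B_{\rho}b$ is covered by at most $e^{C\rho}$ sets of the form $Z=a'B_{1/2}\cap B_{1/2}b'$. If $Z$ contains an element $g\notin B_t$, then $Z\subseteq gB\cap Bg$, so $\mu(Z)\leq Ce^{-ct}$ by~(\ref{eq:intersection}). Summing over these sets $Z$ proves the lemma.
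\end{proof}

The second estimate is an almost orthogonality statement.

\begin{lemma}\label{lem:orthogonal}
Let $G$ be thick with rapid decay. Let $E_i\subseteq a_iBb_i^{-1}$ be Borel sets, and put $L_i=\lambda(\one_{E_i})$ for $i=1,2$. Then
$$
\|L_1^*L_2\|\leq Ce^{-c\,d(a_1o,a_2o)}\quad\text{and}\quad \|L_1L_2^*\|\leq Ce^{-c\,d(b_1o,b_2o)}.
$$
\end{lemma}

\begin{proof}
For $u\in G$ let $\phi_u=\one_B*\delta_u*\one_B$, so that $\phi_u(z)=\mu(zB\cap Bu)$. Every element of $Bu$ has length at least $|u|-1$, and so Lemma~\ref{lem:twosided} gives $\|\phi_u\|_{\infty}\leq Ce^{-c|u|}$. Since $\|\phi_u\|_1=1$, we get $\|\phi_u\|_2\leq Ce^{-c|u|/2}$. The support of $\phi_u$ lies in $B_{|u|+2}$. Rapid decay therefore gives $\|\phi_u\|_*\leq Ce^{-c|u|}$, with a smaller $c$.

The function $\one_{E_1^{-1}}*\one_{E_2}$ is dominated by a two-sided translate of $\phi_{a_1^{-1}a_2}$, and $\one_{E_1}*\one_{E_2^{-1}}$ is dominated by a two-sided translate of $\phi_{b_1^{-1}b_2}$. Both inequalities follow.
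\end{proof}

\section{Approximate subgroups of thick groups}\label{sec:approx}

In this section we show that an approximate subgroup which is not too small has a centre in $X$. We then use this to locate a structured piece inside any set whose convolution norm is not too small.

\subsection{The structure theorem}

Claim~3 below adds up variance increments along a random walk. This device is familiar from fixed point theorems for random groups (see~\cite{NS}), and a related displacement inequality is proved in~\cite{BF}.

\begin{thm}\label{thm:approx}
Let $G$ be thick, let $K\geq 2$, and let $H$ be a $K$-approximate subgroup with $\mu(H)\geq 1/K$. Then there is $b\in G$ such that $H$ is covered by at most $K^C$ sets of the form $aBb^{-1}$.
\end{thm}

\begin{proof}
Call $\rho\geq 1$ \textit{admissible} if $\mu(H\cap aB_{\rho}b^{-1})\geq\mu(H)/2$ for some $a,b\in G$. Any number larger than an admissible one is admissible, and admissible numbers exist because $H$ is relatively compact. The hypotheses, the conclusion and the set of admissible numbers are unchanged if $H$ is replaced by a conjugate.

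Let $\rho$ be admissible. After conjugating $H$ we may assume that $b=1$. Put $H'=H\cap aB_{\rho}$.
\smallskip

\noindent\textit{Claim 1: For $n\geq 1$ the set $H^n$ is covered by at most $2K^n$ right translates of $B_{2\rho}$, and by at most $2K^n$ left translates of $B_{2\rho}$.}
\smallskip

\noindent\textit{Proof of Claim 1.} Take a maximal family of elements $g_i\in H^n$ for which the sets $H'g_i$ are disjoint. These sets lie in $H^{n+1}$, so there are at most $2K^n$ of them. By maximality each $g\in H^n$ lies in some $H'^{-1}H'g_i\subseteq B_{2\rho}g_i$. The second statement follows because $H^n$ is symmetric.
\smallskip

Let $h_1,h_2,\ldots$ be independent and uniformly distributed on $H$. Put $Z_0=1$ and $Z_n=h_n\cdots h_1$.
\smallskip

\noindent\textit{Claim 2: We have $\EE|Z_n|^2\leq C_1^2(\rho+n\log K)^2$, where $C_1$ does not depend on $n$, $\rho$, $K$ or $H$.}
\smallskip

\noindent\textit{Proof of Claim 2.} The law of $Z_n$ is concentrated on $H^n$ and has density at most $1/\mu(H)\leq K$. By Claim~1 and Lemma~\ref{lem:twosided},
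$$
\mathbb{P}(|Z_n|>t)\leq K\cdot 4K^{2n}e^{C\rho-ct}\leq \exp(5n\log K+C\rho-ct).
$$
Integrating the minimum of this bound and $1$ against $2t\,dt$ gives the claim.
\smallskip

\noindent\textit{Claim 3: For every $n\geq 1$ the number $2C_1(\rho+n\log K)/\sqrt{n}+2$ is admissible.}
\smallskip

\noindent\textit{Proof of Claim 3.} Let $m_j$ and $V_j$ be the barycentre and the variance of the law of $Z_jo$. Conditionally on $h_{j+1}=h$, the law of $Z_{j+1}o$ has barycentre $hm_j$ and variance $V_j$. Apply~(\ref{eq:variance}) to this law with $p=m_{j+1}$, and average over $h$. This gives
$$
V_{j+1}\geq V_j+\EE\, d(m_{j+1},h_{j+1}m_j)^2.
$$
Now $V_0=0$ and $V_n\leq\EE|Z_n|^2$. By Claim~2 there is therefore $j<n$ with
$$
\EE\, d(m_{j+1},h_{j+1}m_j)^2\leq \delta^2,\quad\text{where}\quad\delta=C_1(\rho+n\log K)/\sqrt{n}.
$$
Hence $d(m_{j+1},hm_j)\leq 2\delta$ for a set of $h\in H$ of measure at least $3\mu(H)/4$. Choose $a',b'\in G$ with $d(a'o,m_{j+1})\leq 1$ and $d(b'o,m_j)\leq 1$. Each such $h$ satisfies $|a'^{-1}hb'|\leq 2\delta+2$, which proves the claim.
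\smallskip

Fix an integer $n\geq 64C_1^2$. By Claim~3, if $\rho$ is admissible then so is $\rho/4+(n/4)\log K+2$. Iterating, we find an admissible $\rho\leq n\log K+4$. For this $\rho$, Claim~1 and Lemma~\ref{lem:cover} cover a conjugate of $H$ by at most $2Ke^{C\rho}\leq K^{C}$ left translates of $B$.
\end{proof}

\subsection{An inverse theorem for convolution norms}

\begin{prop}\label{prop:inverse}
Let $G$ be thick with rapid decay. There is a constant $C_2$ with the following property. If $M,R\geq 2$ and $E\subseteq B_R$ is a Borel set with $\mu(E)\leq M$ and $\|\one_E\|_*\geq 1/R$, then
$$
\mu(E\cap aBb^{-1})\geq (MR)^{-C_2}\quad\text{for some $a,b\in G$}.
$$
\end{prop}

\begin{proof}
Put $\Lambda=MR$, and let $0<\epsilon\leq 1$. Choose an open set $A$ with $E\subseteq A\subseteq B_{R+1}$ and $\mu(A\setminus E)\leq\epsilon$. The constants below do not depend on $\epsilon$. We have $1/R\leq\|\one_A\|_*\leq\mu(A)\leq M+1$, and rapid decay gives
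$$
R^{-2}\leq\|\one_A\|_*^2=\|\one_A*\one_{A^{-1}}\|_*\leq C(2R+3)^{\kappa}\|\one_A*\one_{A^{-1}}\|_2.
$$
Thus $\|\one_A*\one_{A^{-1}}\|_2^2\geq\Lambda^{-C}\mu(A)^3$. Theorem~\ref{thm:BSG} provides a $\Lambda^C$-approximate subgroup $H$ and $x\in G$ with $\mu(A\cap xH)\geq\Lambda^{-C}$. In particular $\mu(H)\geq\Lambda^{-C}$.

By Theorem~\ref{thm:approx}, the set $xH$ is covered by at most $\Lambda^C$ sets $aBb^{-1}$. One of them satisfies $\mu(A\cap aBb^{-1})\geq 2\Lambda^{-C_2}$ for a suitable constant $C_2$. Now take $\epsilon=\Lambda^{-C_2}$.
\end{proof}

\begin{cor}\label{cor:decompose}
Let $G$ be thick with rapid decay, and let $M,R\geq 2$. Every Borel set $E\subseteq B_R$ with $\mu(E)\leq M$ has a Borel partition $E=E_0\sqcup E_1\sqcup\cdots\sqcup E_n$ such that
\begin{compactenum}[$(1)$]
\item $\|\one_{E_0}\|_*\leq 1/R$ and $n\leq (MR)^{C_2+1}$, and
\item for each $1\leq i\leq n$ there are $a_i,b_i\in G$ with $E_i\subseteq a_iBb_i^{-1}$.
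\end{compactenum}
\end{cor}

\begin{proof}
While the remaining set has convolution norm greater than $1/R$, remove its intersection with the set $aBb^{-1}$ given by Proposition~\ref{prop:inverse}. Each step removes measure at least $(MR)^{-C_2}$.
\end{proof}

\section{The Kunze--Stein inequality}\label{sec:KS}

In this section $G$ is thick and has rapid decay with exponent $\kappa$. Section~\ref{sec:clusters} groups the pieces from Corollary~\ref{cor:decompose}, Section~\ref{sec:halving} uses this to halve the radius, and Section~\ref{sec:main} contains the main theorem.

\subsection{Clusters}\label{sec:clusters}

The next lemma is the standard ball growing argument from the theory of graph decompositions (see~\cite{Awe}).

\begin{lemma}\label{lem:clusters}
Let $p_1,\ldots,p_n\in X$, let $w_1,\ldots,w_n\geq 0$, let $\rho>0$, and let $k\geq 1$ be an integer. There are disjoint subsets of $\{1,\ldots,n\}$, called clusters, such that
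\begin{compactenum}[$(1)$]
\item $d(p_i,p_j)\leq 2k\rho$ if $i$ and $j$ lie in the same cluster,
\item $d(p_i,p_j)>\rho$ if $i$ and $j$ lie in different clusters, and
\item the sum of the $w_i$ over the union of the clusters is at least $n^{-1/k}\sum_{i=1}^nw_i$.
\end{compactenum}
\end{lemma}

\begin{proof}
Among the indices not yet removed, choose $i_0$ of largest weight. Stop if there is no such index or if this weight is zero. Let $s_j$ be the total weight of the remaining indices $i$ with $d(p_i,p_{i_0})\leq j\rho$. Since $s_k\leq ns_0$, there is $0\leq j<k$ with $s_{j+1}\leq n^{1/k}s_j$. Declare the indices counted by $s_j$ to be a cluster, remove all indices counted by $s_{j+1}$, and repeat. The three properties are immediate from the construction.
\end{proof}

\subsection{Halving the radius}\label{sec:halving}

\begin{defn}
Let $\sN(M,R)$ be the least number $\sN\geq 1$ such that $\|\one_E\|_*\leq \sN\mu(E)^{1/2}$ for all Borel sets $E\subseteq B_R$ with $\mu(E)\leq M$.
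\end{defn}

Rapid decay gives $\sN(M,R)\leq C(1+R)^{\kappa}$. By translation invariance, the defining inequality also holds for subsets of any two-sided translate of $B_R$.

\begin{prop}\label{prop:halving}
There is a constant $C_3$ such that, for all $M,R\geq 2$ with $R\geq C_3\log(MR)$,
$$
\sN(M,R)\leq \exp\bigg(\frac{C_3(\log MR)^2}{R}\bigg)\,\sN(M,R/2).
$$
\end{prop}

\begin{proof}
Write $\Lambda=MR$ and $\sN=\sN(M,R/2)$. Let $E\subseteq B_R$ be a Borel set with $\mu(E)\leq M$. If $\mu(E)\leq 1$ then $\|\one_E\|_*\leq\mu(E)\leq\mu(E)^{1/2}$, so assume that $\mu(E)\geq 1$. Decompose $E$ as in Corollary~\ref{cor:decompose}. The case $n=0$ is trivial, so assume that $n\geq 1$, and put $L_i=\lambda(\one_{E_i})$.

Since $n\leq\Lambda^{C_2+1}$, Lemma~\ref{lem:orthogonal} provides a constant $C_4\geq 1$ such that $\rho=C_4\log\Lambda$ satisfies
\begin{align}\label{eq:far}
\begin{aligned}
\|L_i^*L_j\|&\leq (2n^2R^2)^{-1}&&\text{if $d(a_io,a_jo)>\rho$},\\
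\|L_iL_j^*\|&\leq (2n^2R^2)^{-1}&&\text{if $d(b_io,b_jo)>\rho$}.
\end{aligned}
\end{align}
We require $C_3\geq 16C_4$. Then $R\geq 16\rho\geq 16$, and $k=\lfloor R/(16\rho)\rfloor$ is a positive integer with $k\geq R/(32\rho)$.

Fix nonnegative unit vectors $\xi,\eta\in L^2(G)$, and put $w_i=\langle L_i\xi,\eta\rangle\geq 0$. Apply Lemma~\ref{lem:clusters} to the points $a_io$, and denote the resulting clusters by $P$. Apply it again to the points $b_io$, using only the indices that lie in some $P$, and denote the new clusters by $Q$. Put
$$
E_{P,Q}=\bigsqcup_{i\in P\cap Q}E_i,\qquad L_{P,Q}=\lambda(\one_{E_{P,Q}}),\qquad L_P=\sum_QL_{P,Q},\qquad L=\sum_PL_P.
$$
By Lemma~\ref{lem:clusters}(3),
\begin{align}\label{eq:retained}
\langle\one_E*\xi,\eta\rangle\leq R^{-1}+\sum_{i=1}^nw_i\leq R^{-1}+n^{2/k}\|L\|.
\end{align}

If $i,j\in P\cap Q$, then $a_j^{-1}E_ib_j\subseteq B_{4k\rho+1}\subseteq B_{R/2}$ by Lemma~\ref{lem:clusters}(1). So $E_{P,Q}$ lies in a two-sided translate of $B_{R/2}$, and therefore $\|L_{P,Q}\|^2\leq\sN^2\mu(E_{P,Q})$. Next expand $L^*L$, and then each $L_PL_P^*$. At each of the two stages there are at most $n^2$ cross terms in total, and~(\ref{eq:far}) applies to all of them by Lemma~\ref{lem:clusters}(2). As the sets $E_{P,Q}$ are disjoint, we obtain
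$$
\|L\|^2\leq\sum_P\|L_P\|^2+\frac{1}{2R^2}\leq\sum_{P,Q}\|L_{P,Q}\|^2+\frac{1}{R^2}\leq \sN^2\mu(E)+\frac{1}{R^2}.
$$
Substitute this in~(\ref{eq:retained}), use $\sN\mu(E)^{1/2}\geq 1$, and take the supremum over $\xi$ and $\eta$. The result is
$$
\|\one_E\|_*\leq n^{2/k}(1+2/R)\,\sN\mu(E)^{1/2}.
$$
Finally $n^{2/k}\leq\exp\big(64C_4(C_2+1)(\log\Lambda)^2/R\big)$, and the proposition follows.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ be a second countable unimodular locally compact group acting geometrically on a proper $\CAT$ space. Suppose that $G$ is thick and has rapid decay with exponent $\kappa$. Then
\begin{compactenum}[$(1)$]
\item $\|\one_E\|_*\leq C\mu(E)^{1/2}\big(\log(3+\mu(E))\big)^{2\kappa}$ for every Borel set $E$ of finite measure, and
\item $\|f*\xi\|_2\leq C(2-p)^{-2\kappa-1}\|f\|_p\|\xi\|_2$ for all $1\leq p<2$, $f\in L^p(G)$ and $\xi\in L^2(G)$.
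\end{compactenum}
In particular, $G$ is a Kunze--Stein group.
\end{thm}

\begin{proof}
Let $M=3+\mu(E)$ and $R_j=2^jC_5(\log M)^2$ for $j\geq 0$. If the constant $C_5$ is large enough, then $R_j\geq 2$ and $R_j\geq C_3\log(MR_j)$ for all $j$ and all $M\geq 3$. Moreover
$$
\sum_{j\geq 1}\frac{(\log MR_j)^2}{R_j}\leq\sum_{j\geq 1}\frac{2(\log M)^2+2(\log R_j)^2}{R_j}\leq C,
$$
uniformly in $M$. Proposition~\ref{prop:halving} and rapid decay now give
$$
\sN(M,R_j)\leq C\,\sN(M,R_0)\leq C(\log M)^{2\kappa}\quad\text{for all $j$}.
$$
This proves the bound in (1) for each set $E\cap B_{R_j}$. Since $\|\one_{E\setminus B_{R_j}}\|_*\leq\mu(E\setminus B_{R_j})\to 0$, it holds for $E$.

For (2), by monotone convergence we may assume that $f\geq 0$ is integrable with $\|f\|_p=1$. Let $E_t=\{f>t\}$, so that $\mu(E_t)\leq t^{-p}$ and $\|f\|_*\leq\int_0^{\infty}\|\one_{E_t}\|_*\,dt$. The range $t\geq 1$ contributes at most
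$$
\int_1^{\infty}\mu(E_t)\,dt\leq\int_{\{f>1\}}f\,d\mu\leq 1.
$$
By (1) and the substitution $t=e^{-u}$, the range $t<1$ contributes at most
$$
C\int_0^{\infty}e^{-(1-p/2)u}(1+u)^{2\kappa}\,du\leq C(2-p)^{-2\kappa-1}.
$$
This completes the proof.
\end{proof}

\begin{cor}
Let $G$ be as in Theorem~\ref{thm:main}.
\begin{compactenum}[$(1)$]
\item If a unitary representation $\pi$ is weakly contained in the regular representation, then all of its matrix coefficients lie in $L^q(G)$ for every $q>2$.
\item All compact sets $A,A'\subseteq G$ satisfy
$$
\mu(AA')\geq c\,\mu(A)\mu(A')\big(\log(3+\mu(A))\big)^{-4\kappa}.
$$
\end{compactenum}
\end{cor}

\begin{proof}
Statement (1) follows by duality from $\|\pi(f)\|\leq\|f\|_*$ and Theorem~\ref{thm:main}(2). For (2), the function $\one_A*\one_{A'}$ is supported in $AA'$ and has integral $\mu(A)\mu(A')$. Hence $\mu(A)\mu(A')\leq\mu(AA')^{1/2}\|\one_A\|_*\,\mu(A')^{1/2}$, and we apply Theorem~\ref{thm:main}(1).
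\end{proof}

\begin{remark}
A connected semisimple Lie group with finite centre acts geometrically on its symmetric space. It is thick by the integration formula for the Cartan decomposition, and it has rapid decay by Herz's majorisation principle (see~\cite{Her,CPS}). Theorem~\ref{thm:main} therefore recovers the theorem of Cowling~\cite{Cow}.
\end{remark}

\section{Cube complexes and buildings}\label{sec:examples}

We now verify the hypotheses of Theorem~\ref{thm:main} for several families of groups. Section~\ref{sec:cubes} treats cube complexes, Section~\ref{sec:universal} gives the classification for universal groups, and Section~\ref{sec:buildings} treats buildings of arbitrary type. We rescale the Haar measure whenever it is convenient.

\subsection{Cube complexes}\label{sec:cubes}

For discrete groups the following result is due to Chatterji and Ruane~\cite{CR}. The proof below is their median argument, written with integrals.

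\begin{prop}\label{prop:cubeRD}
If $G$ is unimodular and acts geometrically by cubical automorphisms on a locally finite $\CAT$ cube complex of dimension $n$, then $G$ has rapid decay with exponent $3n/2$.
\end{prop}

\begin{proof}
Take $o$ to be a vertex. We use the path metric of the $1$-skeleton, which is bi-Lipschitz equivalent to $d$ on vertices. Let $J(g)$ be the set of vertices within distance $r$ of $o$ that lie on a shortest edge path from $o$ to $go$. Intervals embed isometrically in $\mathbb{Z}^n$ with the $\ell^1$ metric (see~\cite{BCGNW}), so $|J(g)|\leq(2r+1)^n$.

Let $f,\xi,\eta\geq 0$, where $f$ is supported on elements that move $o$ by at most $r$. If $f(g)\neq 0$, then the median $m$ of $o,go,gho$ satisfies
$$
m\in J(g),\qquad g^{-1}m\in J(h),\qquad m\in J(gh).
$$
Let $v$ run over representatives of the finitely many vertex orbits, with stabilisers $G_v$. Insert the identity $1=\sum_v\mu(G_v)^{-1}\mu\{a\mid av=m\}$ in~(\ref{eq:trilinear}), and substitute $g=ab^{-1}$ and $h=bc^{-1}$. By unimodularity this gives
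$$
\langle f*\xi,\eta\rangle\leq\sum_v\mu(G_v)^{-1}\iiint f_v(a,b)\,\xi_v(b,c)\,\eta_v(a,c)\,da\,db\,dc.
$$
Here, for a function $\phi$ on $G$, we put $\phi_v(a,b)=\phi(ab^{-1})$ if $av\in J(ab^{-1})$, and $\phi_v(a,b)=0$ otherwise. We have $\|\phi_v\|_2^2\leq\mu(G_v)(2r+1)^n\|\phi\|_2^2$, and so the result follows from~(\ref{eq:HS}).
\end{proof}

\begin{cor}\label{cor:cube}
Every thick unimodular group acting geometrically by cubical automorphisms on a locally finite $\CAT$ cube complex is a Kunze--Stein group.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:cubeRD} with Theorem~\ref{thm:main}.
\end{proof}

\subsection{Universal groups of right-angled buildings}\label{sec:universal}

We refer to~\cite{AB} for buildings. Let $(W,S)$ be a right-angled Coxeter system with $S$ finite. For $s\in S$ let $F_s$ be a transitive permutation group on a finite set $\Omega_s$ with $|\Omega_s|\geq 3$. Let $\Delta$ be the building of type $(W,S)$ whose $s$-panels have $|\Omega_s|$ chambers. Fix a \textit{legal colouring}. This is a family of maps $\chi_s$ from the chambers to $\Omega_s$ such that $\chi_s$ is bijective on each $s$-panel and constant on each $t$-panel with $t\neq s$.

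The \textit{local action} of a type preserving automorphism $g$ at an $s$-panel $P$ is the permutation $\chi_s\circ g\circ(\chi_s|_P)^{-1}$ of $\Omega_s$. The \textit{universal group} $U$ consists of those $g$ whose local action at every $s$-panel lies in $F_s$, for all $s\in S$. These groups were introduced by De Medts, Silva and Struyve~\cite{DSS}, following the construction of Burger and Mozes~\cite{BM} for trees. We need two facts from \cite[Section~3]{DSS}.
\begin{compactenum}[(U1)]
\item The group $U$ is closed in $\mathrm{Aut}(\Delta)$ and is transitive on chambers.
\item Let $P$ be an $s$-panel and $\sigma\in F_s$. Some $g\in U$ stabilises $P$, has local action $\sigma$ at $P$, and fixes every chamber whose projection to $P$ is fixed by $g$.
\end{compactenum}
The Davis realisation of $\Delta$ is a locally finite $\CAT$ cube complex~\cite{Dav}, and $U$ acts geometrically on it. The group $U$ is generated by its panel stabilisers, which are compact, so it is unimodular.

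\begin{defn}
A generator $s\in S$ is \textit{degenerate} if the stabiliser in $F_s$ of a point of $\Omega_s$ fixes a second point.
\end{defn}

\begin{thm}\label{thm:universal}
The following are equivalent.
\begin{compactenum}[$(1)$]
\item $U$ is a Kunze--Stein group.
\item For some $p>1$ we have $\|f\|_*\leq C\|f\|_p$ for all $f\in L^1(U)\cap L^p(U)$.
\item The degenerate generators commute pairwise.
\item $U$ is thick.
\end{compactenum}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (4) implies (1) by Corollary~\ref{cor:cube}. Fix a chamber $x_0$, let $I$ be its stabiliser, and normalise $\mu(I)=1$.

To see that (2) implies (3), suppose that $s$ and $t$ are degenerate and do not commute. Two distinct points $\omega,\omega'\in\Omega_s$ have the same stabiliser. The rule $\sigma\omega\mapsto\sigma\omega'$, for $\sigma\in F_s$, then defines a fixed point free permutation $\alpha_s$ of $\Omega_s$ that commutes with $F_s$. For a chamber $x$, let $\theta_s(x)$ be the chamber of the $s$-panel of $x$ with colour $\alpha_s\chi_s(x)$. Then $\theta_s$ is a permutation of the chambers that commutes with $U$. Define $\theta_t$ in the same way, and put $\theta=\theta_t\theta_s$.

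By (U1) there is $g\in U$ with $gx_0=\theta x_0$. The chambers $x_0$ and $\theta x_0$ have the same stabiliser, so $g$ normalises $I$. For $n\geq 1$ the chamber $g^nx_0=\theta^nx_0$ is joined to $x_0$ by a gallery of the reduced type $(st)^n$, and hence the cosets $g^iI$ are distinct. Let $E_n=\bigcup_{|i|\leq n}g^iI$. The function $\one_{E_n}*\one_{E_{2n}}$ equals $2n+1$ on $E_n$, and so $\|\one_{E_n}\|_*\geq(2n+1)/\sqrt{2}$. Since $\|\one_{E_n}\|_p=(2n+1)^{1/p}$, statement (2) fails.

To see that (3) implies (4), let $g\in U$ and let $x_0,x_1,\ldots,x_n=gx_0$ be a minimal gallery, of type $s_1\cdots s_n$. Let $I_j$ be the pointwise stabiliser of $x_0,\ldots,x_j$. A minimal gallery is determined by its ends and its type, so
$$
\mu(IgI)=[I:I_n]=\prod_{j=1}^n[I_{j-1}:I_j].
$$
The chambers $x_0,\ldots,x_{j-1}$ all project to $x_{j-1}$ on the $s_j$-panel containing $x_j$. Hence (U2) gives $[I_{j-1}:I_j]\geq 2$ whenever $s_j$ is not degenerate. By (3), a reduced word in the degenerate generators has length at most $|S|$. Therefore $\mu(IgI)\geq 2^{\lfloor n/(|S|+1)\rfloor}$. Since $|g|\leq C(n+1)$, the group $U$ is thick.
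\end{proof}

\subsection{Buildings of arbitrary type}\label{sec:buildings}

Now let $(W,S)$ be any Coxeter system of finite rank, with length function $\ell$, and let $\Delta$ be a locally finite thick building of this type. Suppose that $G$ acts continuously and properly on $\Delta$ by type preserving automorphisms. Suppose also that the action is \textit{Weyl-transitive}, that is, transitive on the ordered pairs of chambers at each Weyl distance. Complete Kac--Moody groups over finite fields~\cite{RR} are examples. The action on the Davis realisation, a proper $\CAT$ space~\cite{Dav}, is geometric.

Let $I$ be a chamber stabiliser, with $\mu(I)=1$, and let $q_s+1\geq 3$ be the size of an $s$-panel. The double cosets $IwI$ are indexed by $w\in W$. We have $\mu(IwI)=q_w$, the product of the $q_s$ along a reduced word for $w$. Since $q_w=q_{w^{-1}}\geq 2^{\ell(w)}$, the group $G$ is unimodular and thick.

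The functions $T_w=q_w^{-1/2}\one_{IwI}$ are orthonormal and span the Hecke algebra (see~\cite{Par}). With $\beta_s=q_s^{1/2}-q_s^{-1/2}$ we have
\begin{align}\label{eq:hecke}
T_s*T_y=\begin{cases}T_{sy}&\text{if $\ell(sy)>\ell(y)$}\\ T_{sy}+\beta_sT_y&\text{if $\ell(sy)<\ell(y)$.}\end{cases}
\end{align}
Fix a reduced word $x=s_n\cdots s_1$, and expand $T_x*T_y$ by applying~(\ref{eq:hecke}) to $s_1,\ldots,s_n$ in turn. Call a step at which the term $\beta_sT_y$ is chosen a \textit{fold}. The possible sets of folds do not depend on the parameters. In the generic equal parameter algebra, a term with $k$ folds contributes $(\mathsf{q}-\mathsf{q}^{-1})^k$ to a structure constant, and leading terms cannot cancel. The boundedness of the degrees of these structure constants, proved by Chen and Hu, therefore takes the following form. The optimal bound is given in~\cite{HX}.

\begin{thm}[\cite{CH,HX}]\label{thm:bounded}
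There is an integer $N$, depending only on $(W,S)$, such that every term in the expansion of every product $T_x*T_y$ has at most $N$ folds.
\end{thm}

\begin{prop}
The group $G$ has rapid decay, and so it satisfies the conclusions of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
For $\phi\geq 0$ put $\phi^{\sharp}(g)=\big(\iint_{I\times I}\phi(ugu')^2\,du\,du'\big)^{1/2}$, as in~\cite{CPS}. This function is $I$-bi-invariant and has the same $L^2$-norm as $\phi$. In~(\ref{eq:trilinear}), replace $g$ by $u_1gu_2^{-1}$ and $h$ by $u_2hu_3^{-1}$, and integrate over $(u_1,u_2,u_3)\in I^3$. Then~(\ref{eq:HS}) gives $\|f\|_*\leq\|f^{\sharp}\|_*$ for $f\geq 0$. Gallery distance is quasi-isometric to $d$, so it suffices to consider nonnegative functions in $\mathcal{H}_r=\mathrm{span}\{T_w\mid\ell(w)\leq r\}$.

Consider a term of $T_x*T_y$ with folds at the steps $i_1<\cdots<i_k$. Put $v_j=s_{i_j-1}\cdots s_1$ and $t_j=v_j^{-1}s_{i_j}v_j$. Just before step $i_j$ the term is indexed by $v_jt_{j-1}\cdots t_1y$, and at the end it is a multiple of $T_{xt_k\cdots t_1y}$. The generator $s_{i_j}$ is a left descent of $v_jt_{j-1}\cdots t_1y$ but not of $v_j$. Hence the sequence of reflections $\mathbf{t}=(t_1,\ldots,t_k)$ satisfies
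\begin{compactenum}[(a)]
\item $\ell(xt_j)<\ell(x)$ for all $j$, and
\item $\ell(y)>\ell(t_1y)>\cdots>\ell(t_k\cdots t_1y)$.
\end{compactenum}
The sequence $\mathbf{t}$ determines the term, and $k\leq N$ by Theorem~\ref{thm:bounded}. If $\ell(x)\leq r$, then at most $(1+r)^N$ sequences of length at most $N$ satisfy (a). The same holds for (b) if $\ell(y)\leq r$.

Let $f=\sum a(x)T_x$ and $f'=\sum b(y)T_y$ be nonnegative elements of $\mathcal{H}_r$. Let $a_{\mathbf{t}}$ and $b_{\mathbf{t}}$ be the restrictions of $a$ and $b$ to the elements satisfying (a) and (b) respectively. The coefficients of $f*f'$ are dominated by those of
$$
C\sum_{\mathbf{t}}a_{\mathbf{t}}*\delta_{t_k\cdots t_1}*b_{\mathbf{t}},
$$
where the convolution is taken in the group $W$. Coxeter groups have rapid decay~\cite{CR}, say with exponent $\kappa_0$. With $\kappa=\kappa_0+N$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eq:product}
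\|f*f'\|_2\leq C(1+r)^{\kappa_0}\sum_{\mathbf{t}}\|a_{\mathbf{t}}\|_2\|b_{\mathbf{t}}\|_2\leq C(1+r)^{\kappa}\|f\|_2\|f'\|_2.
\end{align}

Finally, after adding to $f$ its adjoint we may assume that $\lambda(f)$ is self-adjoint. This operator commutes with right translations, and it vanishes on the orthogonal complement of the right translates of $\one_I$. Hence $\|f\|_*=\lim_j\|f^{*2^j}\|_2^{1/2^j}$. Applying~(\ref{eq:product}) to each successive square, we find
$$
\|f\|_*\leq\|f\|_2\prod_{j\geq 0}\big(C(1+2^jr)^{\kappa}\big)^{2^{-j-1}}\leq C(1+r)^{\kappa}\|f\|_2,
$$
as required.
\end{proof}

\subsection{Final remarks and an example}\label{sec:remarks}

The exponential growth in the definition of thickness cannot be replaced by polynomial growth of any fixed degree. The isometry group of $\mathbb{R}^n$ has rapid decay and satisfies $\mu(BgB)\geq c(1+|g|)^{n-1}$. It is amenable and noncompact, and so it is not a Kunze--Stein group. Our method says nothing about intermediate rates of growth.

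Rapid decay was used in Lemma~\ref{lem:orthogonal}, in Proposition~\ref{prop:inverse}, and at the last scale $R_0$ in Theorem~\ref{thm:main}. We do not know whether it follows from the other hypotheses. The corresponding question for discrete $\CAT$ groups is listed as open in~\cite{Cha}.

\begin{example}
Let $W$ be generated by the reflections in the sides of a right-angled hyperbolic pentagon. For each side $s$ let $F_s$ be the dihedral group acting on the vertices of an $m_s$-gon, where $m_s\geq 4$. No $F_s$ is $2$-transitive, so the universal group $U$ is not Weyl-transitive. The generator $s$ is degenerate exactly when $m_s$ is even, and two distinct generators commute exactly when their sides are adjacent. By Theorem~\ref{thm:universal}, $U$ is a Kunze--Stein group if and only if the sides with $m_s$ even are contained in a pair of adjacent sides. Thus the cyclic sequence $(4,4,5,5,5)$ gives a Kunze--Stein group, while $(4,5,4,5,5)$ does not. In the first case the cube complex has dimension $2$, and we obtain
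$$
\|\one_E\|_*\leq C\mu(E)^{1/2}\big(\log(3+\mu(E))\big)^{6}
$$
for every Borel set $E\subseteq U$ of finite measure.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} P.~Abramenko and K.~S.~Brown. \textit{Buildings: Theory and Applications}. Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{Awe} B.~Awerbuch. Complexity of network synchronization. \textit{J. ACM} 32, 1985.

\bibitem{BF} E.~Breuillard and K.~Fujiwara. On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. \textit{Ann. Inst. Fourier} 71, 2021.

\bibitem{BCGNW} J.~Brodzki, S.~J.~Campbell, E.~Guentner, G.~A.~Niblo and N.~J.~Wright. Property A and CAT(0) cube complexes. \textit{J. Funct. Anal.} 256, 2009.

\bibitem{BM} M.~Burger and S.~Mozes. Groups acting on trees: from local to global structure. \textit{Publ. Math. IH\'ES} 92, 2000.

\bibitem{Cha} I.~Chatterji. Introduction to the Rapid Decay property. arXiv:1604.06387.

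\bibitem{CPS} I.~Chatterji, C.~Pittet and L.~Saloff-Coste. Connected Lie groups and property RD. \textit{Duke Math. J.} 137, 2007.

\bibitem{CR} I.~Chatterji and K.~Ruane. Some geometric groups with rapid decay. \textit{Geom. Funct. Anal.} 15, 2005.

\bibitem{CH} X.~Chen and H.~Hu. Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank. \textit{Invent. Math.}, 2026.

\bibitem{Cow} M.~Cowling. The Kunze--Stein phenomenon. \textit{Ann. of Math.} 107, 1978.

\bibitem{CMS} M.~Cowling, S.~Meda and A.~G.~Setti. An overview of harmonic analysis on the group of isometries of a homogeneous tree. \textit{Exposition. Math.} 16, 1998.

\bibitem{Dav} M.~W.~Davis. Buildings are CAT(0). In \textit{Geometry and Cohomology in Group Theory}, Cambridge University Press, 1998.

\bibitem{DSS} T.~De~Medts, A.~C.~Silva and K.~Struyve. Universal groups for right-angled buildings. \textit{Groups Geom. Dyn.} 12, 2018.

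\bibitem{Haa} U.~Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \textit{Invent. Math.} 50, 1979.

\bibitem{Her} C.~Herz. Sur le ph\'enom\`ene de Kunze--Stein. \textit{C. R. Acad. Sci. Paris} 271, 1970.

\bibitem{HX} J.~Hu and S.~Xue. The optimal bound of Lusztig's $a$-functions for Coxeter groups of finite rank. arXiv:2612.49527.

\bibitem{Ion} A.~D.~Ionescu. An endpoint estimate for the Kunze--Stein phenomenon and related maximal operators. \textit{Ann. of Math.} 152, 2000.

\bibitem{Jol} P.~Jolissaint. Rapidly decreasing functions in reduced $C^*$-algebras of groups. \textit{Trans. Amer. Math. Soc.} 317, 1990.

\bibitem{KS} R.~A.~Kunze and E.~M.~Stein. Uniformly bounded representations and harmonic analysis of the $2\times 2$ real unimodular group. \textit{Amer. J. Math.} 82, 1960.

\bibitem{NS} A.~Naor and L.~Silberman. Poincar\'e inequalities, embeddings, and wild groups. \textit{Compos. Math.} 147, 2011.

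\bibitem{Neb} C.~Nebbia. Groups of isometries of a tree and the Kunze--Stein phenomenon. \textit{Pacific J. Math.} 133, 1988.

\bibitem{Par} J.~Parkinson. Buildings and Hecke algebras. \textit{J. Algebra} 297, 2006.

\bibitem{RR} B.~R\'emy and M.~Ronan. Topological groups of Kac--Moody type, right-angled twinnings and their lattices. \textit{Comment. Math. Helv.} 81, 2006.

\bibitem{Stu} K.-T.~Sturm. Probability measures on metric spaces of nonpositive curvature. \textit{Contemp. Math.} 338, 2003.

\bibitem{Tao} T.~Tao. Product set estimates for non-commutative groups. \textit{Combinatorica} 28, 2008.

\bibitem{Vec} A.~Veca. \textit{The Kunze--Stein phenomenon}. PhD thesis, University of New South Wales, 2002.

\end{thebibliography}

\end{document}
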